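\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\lra}{\longrightarrow}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Isolated periodic points and free semigroups]{Isolated periodic
  points, abelian orbits, and free semigroups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

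\begin{document}

\begin{abstract}
  We give a short proof of a theorem of Bell and Tucker: if a finitely
  generated group of automorphisms of a projective variety contains no
  free semigroup on two generators, then an isolated periodic point of
  one element is periodic under every element. The proof works in all
  characteristics and uses neither the Tits alternative nor
  Rosenblatt's theorem. Its main step is to view the orbit of the
  point under an abelian normal subgroup as a group, on which
  isolation forces a contracting eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this note is the following result of Bell and Tucker
\cite[Theorem 1.4]{BT}.

\begin{thm}\label{main}
  Suppose that $X$ is a projective variety and that
  $G \subseteq \Aut(X)$ is a finitely generated group containing no
  free semigroup on two generators. Then
  $\Per^{**}(f) \subseteq \Per(g)$ for all $f, g \in G$.
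\end{thm}

This is a counterpart for automorphisms of the results of \cite{BHPT}
and \cite{Beaumont}, which produce free semigroups from polarized maps
with different preperiodic points. The notation is as follows.

\begin{defn}
  For $f \in \Aut(X)$ and $n \geq 1$, write $\Per_n(f)$ for the closed
  set of geometric points fixed by $f^n$, and $\Per(f)$ for the union
  of these sets. A point of $\Per(f)$ belongs to $\Per^{**}(f)$ if it
  is isolated in every $\Per_n(f)$ that contains it.
\end{defn}

The proof in \cite{BT} has three stages. The Tits alternative for
automorphism groups of projective varieties (see \cite{Zhang, Hu}),
which rests on \cite{Tits}, makes $G$ virtually solvable. Rosenblatt's
theorem \cite{Rosenblatt} then makes it virtually nilpotent, and
nilpotent groups are handled by Noetherian induction. We use none of
these three results, and we show directly that each point of
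$\Per^{**}(f)$ has a finite $G$-orbit. Periodic points enter only
through the next statement.

\begin{prop}\label{key}
  Let $f$ be an automorphism of a variety $X$, let
  $x \in \Per^{**}(f)$, and let $A \subseteq \Aut(X)$ be a finitely
  generated abelian group normalized by $f$. If $Ax$ is infinite, then
  $f^n$ and $af^n$ freely generate a free semigroup for some $a \in A$
  and $n \geq 1$.
\end{prop}

Here is the idea. When $f(x) = x$, the orbit $Ax$ is itself an abelian
group, and $f$ is an automorphism of this group. Since $x$ is
isolated, no eigenvalue of this automorphism is a root of unity. One
eigenvalue $\lambda$ must then satisfy $|\lambda| < 1$, and $f^n$ and
$af^n$ act like the contractions $z \mapsto \lambda^n z$ and
$z \mapsto \lambda^n z + 1$ of $\bC$.

To find a suitable $A$, we show that $G$ is virtually solvable.
Because we need only a free semigroup and not a free group, a single
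matrix with a dominant eigenvalue suffices, and the argument fits on a
page. Its one deep ingredient is classical and does not concern
automorphisms: the Picard group of a normal projective variety over a
finitely generated field is finitely generated. This route also avoids
the hypothesis in \cite[Theorem 1.1(2)]{Hu} that $G \cap \Aut^0(X)$ be
finitely generated. Beyond this, we use Kronecker's theorem (a nonzero
algebraic integer whose conjugates all have modulus at most $1$ is a
root of unity) and Kolchin's theorem (a group of unipotent matrices is
triangularizable, and hence solvable).

Most of the tools are borrowed. The use of absolute values and
exterior powers in Proposition \ref{linear} is due to Tits
\cite{Tits}. It is well known that his argument simplifies when one
wants only free semigroups or exponential growth; see \cite{OS,
  Shalom, BG} for results and arguments of this kind. Lemma
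\ref{milnor} goes back to Milnor \cite{Milnor} and Rosenblatt
\cite{Rosenblatt} (see also \cite{LMR}). Free semigroups are obtained
from an eigenvalue off the unit circle in \cite{Rosenblatt} and
\cite[Section 2]{Breuillard}, and restriction to an orbit closure is
used in \cite{Whang} and \cite[Section 2]{BT}. Our contribution is to
apply the eigenvalue argument to the orbit $Ax$, which removes
nilpotent groups from the proof, and to reach linear groups through
the Picard group.

Section \ref{lin-sec} establishes virtual solvability, and Section
\ref{ab-sec} proves Proposition \ref{key} and Theorem \ref{main}.
Section \ref{more-sec}, which is not needed for Theorem \ref{main},
records short proofs of two other results of \cite{BT}.

Varieties are reduced, may be reducible, and are identified with their
points over an algebraically closed field $k$. A \emph{free semigroup}
always has two generators, and $G'$ denotes the commutator subgroup of
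$G$. If a group contains no free semigroup, then the same is true of
its subgroups and quotients. In particular, Theorem \ref{main} over an
arbitrary field follows by passing to the reduced variety over the
algebraic closure.

\section{Virtual solvability}\label{lin-sec}

Both of our constructions of free semigroups use the standard
ping-pong lemma.

\begin{lem}\label{pingpong}
  Let $u$ and $v$ be elements of a group acting on a set. If there is
  a nonempty subset $\Omega$ such that $u(\Omega)$ and $v(\Omega)$ are
  disjoint subsets of $\Omega$, then $u$ and $v$ freely generate a
  free semigroup.
\end{lem}
\begin{proof}
  Suppose that two distinct words in $u$ and $v$ are equal in the
  group, and cancel their longest common prefix. If both remaining
  words are nonempty, they send $\Omega$ into disjoint sets. If one is
  empty, the other sends $\Omega$ into a proper subset of $\Omega$.
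  Either way we have a contradiction.
\end{proof}

In the next proposition, the group need not be finitely generated.

\begin{prop}\label{linear}
  Let $K$ be a finitely generated field. Any subgroup $G$ of
  $\GL_n(K)$ that contains no free semigroup is virtually solvable.
\end{prop}
\begin{proof}
  After intersecting $G$ with the identity component of its Zariski
  closure in $\GL_n(\Kbar)$, we may assume that $G$ is irreducible in
  the Zariski topology. Then $G'$ is connected, since for each $j$ the
  products of $j$ commutators form an irreducible set containing $1$.

  Suppose that some $a \in G'$ has an eigenvalue $\alpha$ that is not
  a root of unity. The field generated by $\alpha$ has an absolute
  value with $|\alpha| \neq 1$. This is clear if $\alpha$ is
  transcendental over the prime field; otherwise $\alpha$ is an
  algebraic number, and it follows from Kronecker's theorem. Extend
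  this absolute value to $\Kbar$. Since $\det a = 1$, the number $d$
  of eigenvalues of $a$ of absolute value greater than $1$, counted
  with multiplicity, is positive. Their product $\lambda$ is a simple
  eigenvalue of $a$ on $V = \bigwedge^d \Kbar^n$, and all other
  eigenvalues on $V$ have smaller absolute value. Write
  \[ V = \Kbar e \oplus W, \qquad ae = \lambda e, \qquad aW = W. \]
  The line $\Kbar e$ is not $G$-stable, because $G'$ acts trivially on
  any $G$-stable line and $\lambda \neq 1$. Thus the conditions
  $be \in \Kbar e$ and $be \in W$ define proper closed subsets of $G$.
  By irreducibility, some $b \in G$ satisfies neither.

  Identify $W$ with an affine chart of the projective space of lines
  in $V$ by $w \mapsto [e + w]$, and give it the maximum norm in some
  basis. In this chart $a$ is the linear map $\lambda^{-1} a|_W$,
  whose powers tend to $0$, while $b$ is defined and continuous near
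  $0$ with $b(0) \neq 0$. Take a ball $U$ about $0$ so small that
  $b(U)$ is a bounded subset of $W$ disjoint from $U$, and put
  $\Omega = U \cup b(U)$. For large $m$ we have
  \[ a^m(\Omega) \subseteq U \quad \text{and} \quad
    ba^m(\Omega) \subseteq b(U), \]
  so Lemma \ref{pingpong} gives a free semigroup in $G$, a
  contradiction.

  Hence all eigenvalues of elements of $G'$ are roots of unity of
  degree at most $n$ over $K$. As $K$ is finite over a purely
  transcendental extension of its prime field, such roots of unity
  have bounded degree over the prime field, so they are finite in
  number. The characteristic polynomial therefore takes finitely many
  values on the connected set $G'$, and so it is constantly $(T-1)^n$.
  By Kolchin's theorem $G'$ is solvable, and thus so is $G$.
\end{proof}

To pass from matrices to automorphisms, we use the following form of
the Mordell--Weil and N\'eron--Severi theorems.

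\begin{thm}\label{pic}
  If $X$ is a normal irreducible projective variety over a finitely
  generated field, then $\Pic(X)$ is finitely generated.
\end{thm}

See \cite[Chapter 2, Section 7]{Lang} or \cite{Kahn}. The latter
proves finite generation for the divisor class group of an irreducible
scheme of finite type over $\bZ$, and $\Pic(X)$ is a subquotient of
this group for a normal model of $X$.

\begin{cor}\label{solv}
  A finitely generated group $G$ of automorphisms of a projective
  variety $X$ is virtually solvable if it contains no free semigroup.
\end{cor}
\begin{proof}
  A subgroup of finite index preserves each component of $X$ and
  embeds in the product of the automorphism groups of their
  normalizations. So we may assume that $X$ is normal and irreducible.
  Choose a finitely generated field $K \subseteq k$ over which a
  projective embedding of $X$ and all elements of $G$ are defined, and
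  let $X_K$ be the resulting variety over $K$. By Theorem \ref{pic},
  the torsion subgroup of $\Pic(X_K)$ has finite order $m$, and the
  quotient by it is some $\bZ^r$. Let $N$ be the kernel of the action
  $G \lra \GL_r(\bZ)$ on this quotient.

  Each element of $N$ fixes the class of $\cO(1)$ up to torsion, so it
  fixes the class of the very ample bundle $\CL = \cO(m)$. Hence $N$
  acts faithfully on the projective space $\bP(H^0(X_K, \CL))$, and
  $N \subseteq \PGL_s(K) \subseteq \GL_{s^2}(K)$ for some $s$. By
  Proposition \ref{linear}, both $N$ and $G/N$ are virtually solvable.

  It follows that $G$ is too. Indeed, the largest solvable normal
  subgroup $R$ of $N$ has finite index in $N$ and is normal in $G$.
  The elements of $G$ that centralize $N/R$ and map into a fixed
  solvable subgroup of finite index in $G/N$ form a solvable subgroup
  of finite index.
\end{proof}

\section{Abelian subgroups and their orbits}\label{ab-sec}

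We first find the abelian subgroup to which Proposition \ref{key} will
be applied.

\begin{lem}\label{milnor}
  If $G$ is finitely generated and contains no free semigroup, then
  $G'$ is finitely generated.
\end{lem}
\begin{proof}
  There is a finite chain of subgroups from $G$ down to $G'$ with
  cyclic quotients, and subgroups of finite index inherit finite
  generation. So it suffices to show that a normal subgroup $H$ with
  $G/H \cong \bZ$ is finitely generated. Generate $G$ by a lift $t$ of
  $1 \in \bZ$ and finitely many elements $a \in H$. The conjugates
  $a_i = t^i a t^{-i}$, for these $a$ and all $i \in \bZ$, then
  generate $H$.

  Fix one such $a$. Two distinct words in $t$ and $at$ are equal in
  $G$, and mapping to $G/H$ shows that they have the same length
  $\ell$. Moving every $t$ to the right gives
  \[ a_0^{\epsilon_0} \cdots a_{\ell-1}^{\epsilon_{\ell-1}}
    = a_0^{\delta_0} \cdots a_{\ell-1}^{\delta_{\ell-1}} \]
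  with distinct $\epsilon, \delta \in \{0,1\}^\ell$. Let $p$ and $q$
  be the first and last indices at which $\epsilon$ and $\delta$
  differ. Cancelling the factors outside this range, we find that
  $a_q \in \langle a_p, \dots, a_{q-1} \rangle$ and
  $a_p \in \langle a_{p+1}, \dots, a_q \rangle$. Conjugating these
  relations by powers of $t$ shows inductively that every $a_i$ lies
  in $\langle a_p, \dots, a_q \rangle$. Thus $H$ is finitely
  generated.
\end{proof}

\begin{cor}\label{abelian}
  An infinite, finitely generated, virtually solvable group $G$ that
  contains no free semigroup has an infinite, finitely generated,
  abelian normal subgroup.
\end{cor}
\begin{proof}
  Take a solvable normal subgroup of finite index, and let $D$ be the
  last infinite term of its derived series. Then $D$ is normal in $G$,
  and it is finitely generated by Lemma \ref{milnor}. Since $D'$ is
  finite, each generator of $D$ has finitely many conjugates in $D$.
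  The center of $D$ therefore has finite index in $D$, and it is the
  required subgroup.
\end{proof}

We now come to the periodic points.

\begin{proof}[Proof of Proposition \ref{key}]
  Replacing $f$ by a power, we may assume that $f(x) = x$. The orbit
  $M = Ax$ is the quotient of $A$ by the stabilizer of $x$, so it is a
  finitely generated abelian group with zero element $x$. The group
  $A$ acts on $M$ by translations. The map $f$ acts on $M$ as a group
  automorphism, since $f(ax) = (faf^{-1})x$.

  For $n \geq 1$, consider the subgroup $M_n = M \cap \Per_n(f)$, the
  kernel of $f^n - 1$ on $M$. By hypothesis, $x$ is isolated in $M_n$
  for the Zariski topology. Translations by elements of $M_n$ are
  induced by automorphisms of $X$, so every point of $M_n$ is
  isolated. A discrete Noetherian space is finite, so $M_n$ is finite.

  Thus no eigenvalue of $f$ on $M \otimes \bC$ is a root of unity.
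  This space is nonzero because $M$ is infinite, and $f^{-1}$ acts on
  it by an integer matrix. Kronecker's theorem, applied to $f^{-1}$,
  now gives an eigenvalue $\lambda$ of $f$ with $|\lambda| < 1$.
  Choose a nonzero homomorphism $\chi: M \lra \bC$ with
  $\chi \circ f = \lambda \chi$, scaled so that $\chi(ax) = 1$ for
  some $a \in A$. Choose $n$ with $|\lambda|^n < 1/4$. For $y \in M$
  we have
  \[ \chi(f^n y) = \lambda^n \chi(y) \quad \text{and} \quad
    \chi(af^n y) = \lambda^n \chi(y) + 1. \]
  So $f^n$ and $af^n$ send $\Omega = \{ y \in M : |\chi(y)| \leq 2 \}$
  into its disjoint subsets $\{ |\chi| < 1/2 \}$ and
  $\{ |\chi - 1| < 1/2 \}$, and Lemma \ref{pingpong} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Let $x \in \Per^{**}(f)$. It is enough to show that $Gx$ is finite.
  Replace $X$ by the Zariski closure of $Gx$, and $G$ by its image in
  the automorphism group of this closure. The hypotheses still hold,
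  $x$ still lies in $\Per^{**}(f)$, and now only the identity fixes
  $Gx$ pointwise.

  Suppose that $G$ is infinite. By Corollaries \ref{solv} and
  \ref{abelian}, it has an infinite, finitely generated, abelian
  normal subgroup $A$. By Proposition \ref{key}, the orbit $Ax$ is
  finite, say of size $m$. Then the subgroup $\{ a^m : a \in A \}$
  fixes $x$. This subgroup is normal in $G$, so it fixes $Gx$
  pointwise and is therefore trivial. But then $A$ is finite, a
  contradiction. Hence $G$ is finite, and so is $Gx$.
\end{proof}

\section{Nilpotent groups and Burnside orbits}\label{more-sec}

Although we did not need the theorem on nilpotent groups
\cite[Theorem 1.5]{BT}, restricting to an orbit proves it without
induction. As in \cite{BT}, the argument uses the center.

\begin{prop}\label{nil}
  Let $G$ be a finitely generated nilpotent group acting on a variety,
  and let $x$ be an isolated point of $\Per_n(f)$ for some $f \in G$
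  and some $n$. Then $Gx$ is finite.
\end{prop}
\begin{proof}
  As above, we may assume that $G$ acts faithfully on $Gx$. Its center
  $Z$ then acts freely on $Gx$. But $Z$ commutes with $f$, so it
  permutes the finitely many isolated points of $\Per_n(f)$, one of
  which is $x$. Hence $Z$ is finite, and a finitely generated
  nilpotent group with finite center is finite
  \cite[5.2.22]{Robinson}.
\end{proof}

The Burnside-type result \cite[Theorem 1.7]{BT} is proved there with
$p$-adic arcs; for points, see also \cite{Whang}. It can be obtained
instead from the two-prime argument that Bass and Lubotzky \cite{BL}
used to control torsion. We assume that the group is finitely
generated, as does the proof in \cite{BT}, although the statement
there omits this hypothesis.

\begin{prop}\label{burn}
  Suppose that $k$ has characteristic $0$, and let $G$ be a finitely
  generated group acting on a variety $X$. An irreducible closed
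  subvariety $W$ that is periodic under every element of $G$ has a
  finite $G$-orbit.
\end{prop}
\begin{proof}
  Spread out the action to a flat separated scheme $\cX$ of finite
  type over a finitely generated subring of $k$ over which $W$ is
  defined, and let $\cW \subseteq \cX$ be the closure of $W$. Since
  $\cW$ dominates $\Spec \bZ$, it has two closed points with different
  residue characteristics. Each has a finite orbit, because $\cX$ has
  finitely many points over any finite field. So a subgroup $H$ of
  finite index fixes both points and acts trivially on the finite ring
  $\cO/\fm^2$ for each of their local rings $(\cO, \fm)$ in $\cX$.

  Let $h \in H$, and let $n$ be the exact period of $W$ under $h$.
  Take one of the two points, with residue characteristic $p$, and let
  $q$ be the largest power of $p$ dividing $n$. As $h$ is trivial on
  every $\fm^j/\fm^{j+1}$, it has $p$-power order on every
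  $\cO/\fm^j$. On that ring $h^q$ is therefore a power of $h^n$. If
  $I \subseteq \cO$ is the prime ideal of $\cW$, then $h^q$ preserves
  each $I + \fm^j$, and so it preserves $I$ by Krull's intersection
  theorem. Thus $h^q(W) = W$, which gives $n = q$. This holds for two
  different primes, so $n = 1$. Hence $H$ stabilizes $W$.
\end{proof}

\end{document}
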